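\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fact*}{Fact}
\newcommand{\TC}{\ensuremath{\mathbf{TC}^0}}
\newcommand{\VTC}{\ensuremath{\mathbf{VTC}^0}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Polynomial-Size Frege Proofs of Fisher's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the propositional proof complexity of Fisher's inequality in its general, non-uniform form: if $m$ distinct nonempty subsets of an $n$-element set have pairwise intersections of the same size, then $m\le n$. Bonet, Buss and Pitassi proposed this principle in 1995 as a candidate for a superpolynomial separation of Frege from extended Frege. To our knowledge, the shortest Frege proofs known so far have size $n^{O(\log n)}$ and rest on a formalization of determinants or rank.

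We show that the principle has polynomial-size Frege proofs, and hence yields no such separation. In fact, it has polynomial-size \TC-Frege proofs and is a theorem of \VTC. The proofs derive an identity
\[
c^2(n-m)=\sum\nolimits_{u,v}E_{uv}^2 ,
\]
where the integers $c>0$ and $E_{uv}$ are computed from the set system in constant threshold depth.

We also obtain polynomial-size proofs of the theorems of Ryser and Woodall on the case $m=n$, and of the Ray-Chaudhuri--Wilson lower bound for $2s$-designs, for every fixed $s$.
\end{abstract}

\section{Introduction}

Frege proofs reason with formulas, and extended Frege proofs reason, in effect, with circuits. The latter system is believed to be superpolynomially stronger, but natural tautologies that could witness this are scarce. The first candidate was the pigeonhole principle, which Buss \cite{Bus87} proved in polynomial size by formalizing counting. Bonet, Buss and Pitassi \cite{BBP95} then collected further candidates. One of them, Frankl's theorem on traces of sets, is studied in \cite{ABB16}. Several others are combinatorial theorems proved by the \emph{linear algebra method}: the Oddtown theorem, the Graham--Pollak theorem, Fisher's inequality and the Ray-Chaudhuri--Wilson intersection theorem.

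The standard proofs of these theorems all end in the same way. One exhibits $m$ linearly independent vectors in a space of dimension $n$ and concludes that $m\le n$. Extended Frege can justify this step by Gaussian elimination. No polynomial-size formulas are known for the rank of a matrix, so Frege has no evident way to follow it. This leads to the question:
\begin{quote}
Does any of these theorems have \emph{polynomial-size} Frege proofs?
\end{quote}
We answer it affirmatively for Fisher's inequality. The inequality was proved for block designs by Fisher \cite{Fis40} and Bose \cite{Bos49}, and for sets of arbitrary sizes by Majumdar \cite{Maj53} and Isbell \cite{Isb59}. We treat the general form.

The closest earlier results are quasipolynomial upper bounds. Hrube\v{s} and Tzameret \cite{HT15} constructed Frege proofs of size $n^{O(\log n)}$ for the basic determinant and matrix identities. Tzameret and Cook \cite{TC21} formalized the determinant over the integers in a theory for $\mathbf{NC}^2$, and Ken and Kuroda \cite{KK23} developed matrix rank in this setting. These results apply to arbitrary matrices, and the exponent $\log n$ reflects the formula size of the determinant. There is also a pigeonhole proof of Fisher's inequality \cite{MM20}. It uses exponentially many pigeons, so Buss's construction does not make it short.

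Our argument is short and its ingredients are classical. The rank of an orthogonal projection is its trace, and this trace is at most $n$ because a sum of squares is nonnegative; this is Bessel's inequality. For a general matrix, writing down the projection onto the row space is itself a problem of linear algebra. For the incidence matrix of a Fisher system, the projection is given by the Sherman--Morrison formula \cite{SM50}. The same inverse is used in the theory of $\lambda$-designs \cite{Rys68,Woo70}. Our contribution is to observe that these facts can \emph{replace} the dimension argument altogether, and that what remains needs only iterated addition and a fixed number of multiplications. Positivity has been used in \VTC\ before, for spectral certificates, by M\"uller and Tzameret \cite{MT14}.

The method needs an ordered ring and a Gram matrix whose inverse is easy to compute. It does not settle the other three principles named above, nor the implication $AB=I\rightarrow BA=I$ for general matrices.

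\subsection{Propositional proofs and the theory \VTC}\label{sec:systems}

\paragraph{Threshold formulas.}
The connective $\Th_t(\varphi_1,\dots,\varphi_r)$ says that at least $t$ of its arguments are true. We write $\Ex_t$ for $\Th_t\wedge\neg\Th_{t+1}$. A family of \emph{\TC-Frege proofs} is a family of proofs of constant depth in the threshold sequent calculus PTK \cite{BC96,CN10}. The rules for $\Th_t$ in this calculus express its recurrence on the number of arguments.

Frege polynomially simulates \TC-Frege when thresholds are replaced by the counting formulas of \cite{Bus87}; see \cite{BC96,CN10}. Whenever we speak of a Frege proof of a threshold formula, this replacement is understood.

\paragraph{The Fisher tautologies.}
Let $[n]=\{1,\dots,n\}$. For $i\in[n+1]$ and $u\in[n]$, the variable $x_{iu}$ says that $u$ belongs to the $i$th set. For $0\le\lambda\le n$, let $\FI_{n,\lambda}$ be the formula
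\[
\neg\Bigl(\bigwedge_i\bigvee_u x_{iu}\ \wedge\
\bigwedge_{i\ne j}\bigvee_u\neg(x_{iu}\leftrightarrow x_{ju})\ \wedge\
\bigwedge_{i\ne j}\Ex_\lambda(x_{i1}\wedge x_{j1},\dots,x_{in}\wedge x_{jn})\Bigr).
\]
It imposes no condition on the sizes of the sets.

\paragraph{The theory.}
We construct the propositional proofs through the two-sorted theory \VTC. Its objects are numbers, thought of as written in unary, and binary strings. A $\Sigma^B_0$ formula has only bounded number quantifiers. A $\Sigma^B_1$ formula may in addition begin with bounded existential string quantifiers. Once the number parameters and string lengths are fixed, a $\Sigma^B_0$ formula translates to a constant-depth propositional formula in the bits of its strings. We use the following results from \cite[Sections IX.3 and X.4]{CN10}; see also \cite{Jer15} for the arithmetic of signed integers.

\begin{fact*}\mbox{}
\begin{enumerate}[(i)]
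\item \VTC\ has a conservative extension with symbols for all uniform \TC\ functions. Induction and comprehension hold in it for $\Sigma^B_0$ formulas of the extended language. Each such formula is provably equivalent to a $\Sigma^B_1$ formula of the original language.
\item These functions include the cardinality of a set, the sum and product of two binary integers, and the sum of a list of binary integers. The theory proves that the binary integers form a discretely ordered ring, and it proves the recurrences for cardinality and for the sum of a list.
\item If \VTC\ proves a $\Sigma^B_0$ formula of the original language, then the translations of this formula have polynomial-size \TC-Frege proofs.
\end{enumerate}
\end{fact*}

We write \VTC\ also for the extension in (i). ``Integer'' will always mean a binary integer.

\section{Overview of results and techniques}

\subsection{Main theorem}

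\begin{theorem}[Main theorem]\label{thm:main}\mbox{}
\begin{enumerate}[(i)]
\item The formulas $\FI_{n,\lambda}$ have \TC-Frege proofs, and hence Frege proofs, of size $n^{O(1)}$. The exponent and the threshold depth do not depend on $\lambda$.
\item \VTC\ proves Fisher's inequality.
\end{enumerate}
\end{theorem}

Some counting is unavoidable. If $\Ex_0$ is read as a conjunction of negations, then $\FI_{n,0}$ is the pigeonhole principle. This requires exponential-size proofs in bounded-depth Frege without threshold connectives \cite{PBI93,KPW95}.

\subsection{A rank principle for Gram matrices}

The general rank principle says that $AB=I_m$ is impossible if $A$ has fewer than $m$ columns. We prove the case in which $B$ is, up to a scalar, of the form $A^TW$.

\begin{theorem}\label{thm:gram}
\VTC\ proves the following. Let $A$ be an $m\times n$ integer matrix, $W$ an $m\times m$ integer matrix and $c>0$ an integer such that
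\[
AA^TW=cI_m .
\]
Then $m\le n$. If $m=n$, then $A^TWA=cI_n$.
\end{theorem}

To apply the theorem we must supply $W$, a multiple of the inverse of $AA^T$.

\subsection{Inverses with and without division}

Let $A$ be the incidence matrix of a Fisher system. Then $AA^T=D+\lambda\one\one^T$, where $D$ is diagonal and $\one$ is the all-ones column. There are exponentially many possible matrices $D$, so a short proof cannot treat them one at a time.

Apart from one degenerate case, however, the inverse has a closed form. It involves divisions by the diagonal entries of $D$, which lie in $[n]$, and by one further scalar. We remove the former with a table of the quotients $n!/d$ and absorb the latter into $c$. The table does not depend on the set system, so it can be written into the propositional proof.

\subsection{Applications}

The second conclusion of Theorem~\ref{thm:gram} gives short proofs of the classical structure theorems for $m=n$. The first conclusion also applies whenever the hypotheses of a theorem determine the Gram matrix in advance, as they do for many inequalities of design theory. These consequences are in Section~\ref{sec:applications}.

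\section{Counting and matrices inside proofs}

A \emph{counting formula} is a $\Sigma^B_0$ formula that may also contain atoms
\[
\#\{u\in[r]:\theta(u)\}=t ,
\]
where $r,t$ are number terms and $\theta$ is a $\Sigma^B_0$ formula of the original language, possibly with parameters. Such an atom is translated as $\Ex_t$ applied to the translations of $\theta(1),\dots,\theta(r)$. The next lemma lets us use precomputed constants without proving that they exist.

\begin{lemma}\label{lem:transfer}
Suppose that \VTC\ proves $\alpha(\bar n,Z)\rightarrow\varphi(\bar n,Z,X)$, where $\varphi$ is a counting formula and $\alpha$ is a $\Sigma^B_0$ formula of the extended language not containing $X$. Whenever $\alpha(\bar n,Z_0)$ is true, the translation of $\varphi(\bar n,Z_0,X)$ has a \TC-Frege proof of size polynomial in $\bar n$ and the lengths of $Z_0$ and $X$.
\end{lemma}

\begin{proof}
By part (i) of the Fact, write $\alpha$ as $\exists Y\alpha_0$, where $Y$ is bounded and $\alpha_0$ is $\Sigma^B_0$ in the original language. For each counting atom introduce a string variable $C$, viewed as an array indexed by $u$, $t$ and the number parameters of $\theta$. Let $\delta$ state, for all indices in the relevant ranges, that
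\begin{align*}
C(0,t)&\leftrightarrow t=0,\\
C(u+1,t)&\leftrightarrow\bigl(\neg\theta(u+1)\wedge C(u,t)\bigr)\vee\bigl(\theta(u+1)\wedge t>0\wedge C(u,t-1)\bigr).
\end{align*}
By induction on $u$, the theory proves from $\delta$ that $C(u,t)$ holds exactly when $t$ of $\theta(1),\dots,\theta(u)$ are true. Let $\varphi'$ be $\varphi$ with each counting atom replaced by the corresponding $C(r,t)$. Then \VTC\ proves
\[
\alpha_0\wedge\delta\rightarrow\varphi' .
\]
This is a $\Sigma^B_0$ formula of the original language, so part (iii) of the Fact applies.

In the resulting proof, substitute constants for the bits of $Z$ and $Y$, according to $Z_0$ and a witness for $\alpha$. For $C(u,t)$ substitute $\Ex_t$ of the translations of $\theta(1),\dots,\theta(u)$. The size grows polynomially and the depth grows by a constant.

The premise $\alpha_0$ is now a true constant-depth formula without variables, and is proved by evaluation. The premise $\delta$ is a conjunction of recurrences for $\Ex_t$, which follow from the threshold rules. Cutting both premises leaves the translation of $\varphi$.
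\end{proof}

Matrices are coded by strings. Their sums, products, transposes and traces are \TC\ functions by part (ii) of the Fact. We will multiply only a fixed number of matrices at a time.

\begin{lemma}\label{lem:matrices}
\VTC\ proves the following for integer matrices of matching dimensions.
\begin{enumerate}[(i)]
\item Multiplication is associative, distributes over addition, commutes with scalars and has the identity matrices as units.
\item $(XY)^T=Y^TX^T$, \ $\tr(XY)=\tr(YX)$ and $\tr I_n=n$. The trace is linear.
\item $\tr(XX^T)=\sum_{u,v}X_{uv}^2\ge0$, with equality only if $X=0$.
\item If the rows of $X$ are the characteristic vectors of sets $S_i$, then $(XX^T)_{ij}=|S_i\cap S_j|$. Moreover, $S\subseteq S'$ implies $|S|\le|S'|$, with equality only if $S=S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $r$, the recurrence for sums and the ring axioms give
\[
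\sum_{i\le r}(ay_i+z_i)=a\sum_{i\le r}y_i+\sum_{i\le r}z_i
\qquad\text{and}\qquad
\sum_{i\le r}\sum_{j\le q}y_{ij}=\sum_{j\le q}\sum_{i\le r}y_{ij},
\]
the second identity using the first. The same kind of induction shows that $\sum_{i\le r}1=r$, that a sum with at most one nonzero term equals that term, and that a sum of nonnegative terms is nonnegative and bounds each of its terms. All the induction formulas are $\Sigma^B_0$ in the extended language.

Parts (i)--(iii) follow entry by entry. For (iv), the cardinality of a set and the sum of its characteristic vector satisfy the same recurrence, so they are equal. Also $|S'|-|S|$ is a sum of nonnegative terms, one of which is $1$ if $S\ne S'$.
\end{proof}

\section{The trace identity}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
We argue in \VTC, using Lemma~\ref{lem:matrices}. Let $G=AA^T$. Then $G$ is symmetric and $GW=cI_m$. Transposing gives $W^TG=cI_m$, and hence
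\[
cW^T=W^T(GW)=(W^TG)W=cW .
\]
Since $c>0$, the matrix $W$ is symmetric.

Let $P=A^TWA$. This is a symmetric $n\times n$ matrix, and
\[
P^2=A^TW(AA^TW)A=cP,\qquad\quad \tr P=\tr(AA^TW)=cm .
\]
Let $E=cI_n-P$. Then $E$ is symmetric and $E^2=c^2I_n-2cP+cP=cE$. Therefore
\begin{equation}\label{eq:sos}
\sum_{u,v}E_{uv}^2=\tr(EE^T)=c\,\tr E=c^2(n-m).
\end{equation}
The left-hand side is nonnegative, so $m\le n$. If $m=n$, it is zero, and so $E=0$.
\end{proof}

\section{Inverting the intersection matrix}

Let $D=\diag(d_1,\dots,d_m)$ with all $d_i\in[n]$, and let $\lambda\ge0$. Over the rationals, the Sherman--Morrison formula reads
\[
(D+\lambda\one\one^T)^{-1}=D^{-1}-\frac{\lambda}{1+\lambda\sum_i d_i^{-1}}\,D^{-1}\one\one^TD^{-1}.
\]
We need a version without division. Let $\mathrm{Tab}(n,L,Q)$ be the formula
\[
L>0\ \wedge\ \forall d\in[n]\ (d\cdot Q_d=L),
\]
where $Q$ codes a list of integers. Given such $L$ and $Q$, define the column $w$ and the quantities $\sigma,\tau,W$ by
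\begin{equation}\label{eq:W}
w_i=Q_{d_i},\qquad \sigma=\sum_{i=1}^m w_i,\qquad \tau=L+\lambda\sigma,\qquad W=\tau\diag(w)-\lambda ww^T .
\end{equation}

\begin{lemma}\label{lem:inverse}
\VTC\ proves that if $\mathrm{Tab}(n,L,Q)$ holds, then $\tau>0$ and
\[
(D+\lambda\one\one^T)\,W=\tau L\cdot I_m .
\]
\end{lemma}

\begin{proof}
Since $d_iw_i=L>0$, every $w_i$ is positive, and so $\tau\ge L>0$. We have
\[
D\diag(w)=LI_m,\qquad Dw=L\one,\qquad \one^T\diag(w)=w^T,\qquad \one^Tw=\sigma .
\]
Expanding the product gives
\begin{align*}
(D+\lambda\one\one^T)W&=\tau LI_m-\lambda L\,\one w^T+\lambda\tau\,\one w^T-\lambda^2\sigma\,\one w^T\\
&=\tau LI_m+\lambda(\tau-L-\lambda\sigma)\,\one w^T\ =\ \tau LI_m .\qedhere
\end{align*}
\end{proof}

\section{Concluding the main theorem}

\begin{proposition}\label{prop:fisher}
\VTC\ proves the following. Assume $\mathrm{Tab}(n,L,Q)$. If $S_1,\dots,S_m\subseteq[n]$ are distinct and nonempty, and $|S_i\cap S_j|=\lambda$ for all $i\ne j$, then $m\le n$.
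\end{proposition}

\begin{proof}
The claim is immediate for $m\le1$. Let $m\ge2$ and put $d_i=|S_i|-\lambda$. By Lemma~\ref{lem:matrices}(iv), we have $0\le d_i\le n$.

\medskip\noindent\textbf{Case 1:} $d_i>0$ for every $i$. The incidence matrix $A$, whose rows are the characteristic vectors of the sets, satisfies $AA^T=D+\lambda\one\one^T$. By Lemma~\ref{lem:inverse}, we have $AA^TW=cI_m$ with $c=\tau L>0$. Theorem~\ref{thm:gram} gives $m\le n$.

\medskip\noindent\textbf{Case 2:} $d_p=0$ for some $p$. For $j\ne p$, the set $S_p\cap S_j$ has the same size as $S_p$, so $S_p\subseteq S_j$. For distinct $i,j\ne p$, the set $S_i\cap S_j$ contains $S_p$ and has the same size, so it equals $S_p$. Put
\[
S'_p=S_p\qquad\text{and}\qquad S'_j=S_j\setminus S_p\quad\text{for }j\ne p .
\]
These sets are pairwise disjoint. They are nonempty because the original sets are distinct and nonempty. Case~1, with $\lambda=0$, applies to them and gives $m\le n$.
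\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i). Take $m=n+1$ in Proposition~\ref{prop:fisher}. The assertion that no such set system exists is a counting formula, and its translation is $\FI_{n,\lambda}$, up to the removal of Boolean constants. The formula $\mathrm{Tab}(n,L,Q)$ is true for $L=n!$ and $Q_d=n!/d$, and these integers have polynomial total length. Lemma~\ref{lem:transfer} gives the \TC-Frege proofs. The Frege proofs follow by the simulation recalled in Section~\ref{sec:systems}.

Part (ii). Je\v{r}\'abek \cite{Jer22} showed that \VTC\ defines the product of a list of integers and proves its recurrence. Let $L=\prod_{e\in[n]}e$ and $Q_d=\prod_{e\in[n],\,e\ne d}e$. Induction on the number of factors gives $\mathrm{Tab}(n,L,Q)$, which discharges the assumption in Proposition~\ref{prop:fisher}.
\end{proof}

\begin{remark}
Part (i) does not depend on \cite{Jer22}. The propositional proof verifies the table of quotients by evaluation.
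\end{remark}

\section{Applications}\label{sec:applications}

In this section, statements about set systems are written as counting formulas and translated as before.

\subsection*{The case of equality}

Part (i) of the next proposition is due to Ryser \cite{Rys68} and Woodall \cite{Woo70}, and part (ii) to Ryser \cite{Rys50}. Their usual proofs use the fact that a right inverse of a square matrix is also a left inverse. Theorem~\ref{thm:gram} supplies the instance that is needed.

\begin{proposition}
Let $S_1,\dots,S_n\subseteq[n]$ satisfy $|S_i|>\lambda$ and $|S_i\cap S_j|=\lambda$ for all $i\ne j$. Let $r_u$ be the number of sets containing $u$. The following statements have polynomial-size \TC-Frege proofs from these hypotheses.
\begin{enumerate}[(i)]
\item For all $u,v$, either $r_u=r_v$ or $r_u+r_v=n+1$.
\item If every set has size $k$, then every point lies in exactly $k$ sets, and every two distinct points lie together in exactly $\lambda$ sets.
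\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transfer}, it suffices to argue in \VTC\ from $\mathrm{Tab}(n,L,Q)$. Use the notation \eqref{eq:W}, and let $\rho=A^Tw$. Lemma~\ref{lem:inverse} and the second conclusion of Theorem~\ref{thm:gram} give
\begin{equation}\label{eq:dual}
\tau A^T\diag(w)A-\lambda\rho\rho^T=\tau LI_n .
\end{equation}
As $A$ has entries $0$ and $1$, the diagonal of \eqref{eq:dual} says that
\begin{equation}\label{eq:diag}
\tau\rho_u-\lambda\rho_u^2=\tau L .
\end{equation}
Next, sum row $u$ of \eqref{eq:dual}. Since $w_i|S_i|=L+\lambda w_i$, we obtain
\[
\tau(Lr_u+\lambda\rho_u)-\lambda\rho_u(nL+\lambda\sigma)=\tau L .
\]
Substituting $\lambda\sigma=\tau-L$ and cancelling $L$ yields
\begin{equation}\label{eq:row}
\tau(r_u-1)=\lambda(n-1)\rho_u .
\end{equation}

Part (i). Multiply \eqref{eq:diag} by $\lambda(n-1)^2$, apply \eqref{eq:row} and cancel $\tau$. This gives
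\[
\tau(r_u-1)(n-r_u)=\lambda L(n-1)^2 .
\]
The right-hand side does not depend on $u$. Subtracting the equations for $u$ and $v$ gives $(r_u-r_v)(n+1-r_u-r_v)=0$.

Part (ii). Now all the $w_i$ equal one integer $\omega>0$. Let $h=k+\lambda(n-1)$. Then $\tau=\omega h$ and $\rho_u=\omega r_u$, so \eqref{eq:row} becomes $kr_u=h$. Summing over $u$ and using $\sum_ur_u=nk$, we get $h=k^2$, and hence $r_u=k$.

If $t$ sets contain the distinct points $u$ and $v$, then entry $(u,v)$ of \eqref{eq:dual} reads $\omega^2k^2t-\lambda\omega^2k^2=0$. Thus $t=\lambda$.
\end{proof}

\subsection*{Prescribed intersections}

\begin{proposition}
Let $G$ be a symmetric $m\times m$ matrix with entries in $\{0,\dots,n\}$ and of rank greater than $n$ over the rationals. The tautology saying that no sets $S_1,\dots,S_m\subseteq[n]$ satisfy $|S_i\cap S_j|=G_{ij}$ for all $i,j$ has a \TC-Frege proof of size $m^{O(1)}$.
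\end{proposition}

\begin{proof}
A symmetric matrix has a nonsingular principal submatrix whose order is its rank. So we may assume that $G$ is nonsingular and $m>n$. Let $c=|\det G|$ and $W=cG^{-1}$. By Cramer's rule, these consist of integers with $O(m\log m)$ bits.

By Theorem~\ref{thm:gram}, \VTC\ proves that the condition $m>n\wedge c>0\wedge GW=cI_m$ excludes the set system. This condition is true and does not mention the sets, so Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection*{The Ray-Chaudhuri--Wilson inequality for designs}

A $t$-$(v,k,\mu)$ \emph{design} is a list of $k$-element subsets of $[v]$, called blocks, such that each $t$-element set lies in exactly $\mu\ge1$ blocks. Ray-Chaudhuri and Wilson \cite{RW75} proved that a $2s$-design with $2s\le k\le v-s$ has at least $\binom vs$ blocks. This is a different statement from their intersection theorem.

\begin{proposition}
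Fix $s\ge1$. For $2s\le k\le v-s$ and $1\le\mu\le b<\binom vs$, the tautology saying that there is no $2s$-$(v,k,\mu)$ design with $b$ blocks has a \TC-Frege proof of size polynomial in $v$.
\end{proposition}

\begin{proof}
We first choose the constants. For $j\le2s$, let $\beta_j=\binom{v-j}{k-j}$, so that
\begin{equation}\label{eq:beta}
(k-j)\beta_j=(v-j)\beta_{j+1}\qquad(j<2s).
\end{equation}
List the $s$-element subsets of $[v]$ as $T_1,\dots,T_m$, where $m=\binom vs$, and let $H_{pq}=\beta_{|T_p\cup T_q|}$. Then $H=MM^T$, where $M$ is the inclusion matrix of the $s$-element sets in the $k$-element sets. Gottlieb \cite{Got66} proved that $M$ has full row rank when $s\le k\le v-s$. Hence $\Delta=\det H$ is positive. Let $V=\Delta H^{-1}$. All these constants are integers of polynomial length.

Let $\alpha$ state the recurrence \eqref{eq:beta}, that each $T_p$ is an $s$-element subset of $[v]$, the definition of $H$, the equation $HV=\Delta I_m$, and the inequalities $\Delta>0$, $\mu\ge1$, $k\ge2s$ and $b<m$. By Lemma~\ref{lem:transfer}, it suffices to refute the existence of the design in \VTC\ from $\alpha$.

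For a set $J$ of $j\le2s$ points, let $N(J)$ be the number of blocks containing $J$. Since $s$ is fixed, such sets are coded by tuples of numbers. For $j<2s$, exchanging the order of summation gives
\[
(k-j)N(J)=\sum_{u\notin J}N(J\cup\{u\}).
\]
Starting from $j=2s$ and using \eqref{eq:beta}, we obtain $\beta_{2s}N(J)=\mu\beta_j$ in a fixed number of steps.

Let $A$ be the $m\times b$ matrix recording which blocks contain $T_p$. Then $(AA^T)_{pq}=N(T_p\cup T_q)$, so $\beta_{2s}AA^T=\mu H$. It follows that
\[
AA^T(\beta_{2s}V)=\mu\Delta\, I_m .
\]
Theorem~\ref{thm:gram} gives $m\le b$, a contradiction.
\end{proof}

\end{document}
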